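\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\tC}{\widetilde C}
\newcommand{\etaP}{\widehat\eta_P}
\newcommand{\Vhat}{\widehat{\mathcal V}}
\newcommand{\debar}{\overline\partial}
\newcommand{\la}{\longrightarrow}
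\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The Prym period matrix and the twisted bidifferential]{The Prym period
matrix, the twisted bidifferential and projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an \'etale double cover of a curve $C$, Biswas, Colombo, Frediani and Ghigi
attach a twisted bidifferential $\etaP$ on $C\times C$. They prove that
multiplication by $\etaP$ is the second fundamental form of the Prym map, and
that $\etaP$ defines a projective structure whose $\debar$--derivative on
$\cR_g$ is a multiple of the pullback of the Siegel form. A short direct proof
of these results is given here. The bidifferential is defined by a formula with
two terms, and these turn out to be the two terms of the covariant second
derivative of the Prym period matrix. We also show that distinct covers give
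distinct projective structures on all curves in a dense open subset of $\cM_g$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\geq 2$, and let $\alpha$ be a
nontrivial holomorphic line bundle on $C$ with a fixed trivialization of
$\alpha^{\otimes 2}$. These data amount to a connected \'etale double cover
$\tC\la C$, and their moduli space is $\cR_g$. Taking the Prym variety of the
cover defines the Prym map
\[
\cP\ :\ \cR_g\ \la\ \cA_{g-1}.
\]
Its codifferential at $[(C,\alpha)]$ is the multiplication map
\[
m\ :\ \Sym^2H^0(C,K_C\otimes\alpha)\ \la\ H^0(C,K_C^{\otimes 2}),
\]
whose kernel is written $I_2(K_C\otimes\alpha)$. Give $\cA_{g-1}$ the Siegel
metric, with K\"ahler form $\omega_S$. Wherever $\cP$ is an orbifold immersion,
the transpose of its second fundamental form is a map
\[
\rho_P\ :\ I_2(K_C\otimes\alpha)\ \la\ \Sym^2H^0(C,K_C^{\otimes 2}).
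\]
For $g\geq 7$ this applies on the dense open set $\cR^0_g$ where $\cP$ is an
embedding.

Put $S=C\times C$, with diagonal $\Delta$, and write $K_S=K_C\boxtimes K_C$ and
$\alpha_S=\alpha\boxtimes\alpha$. Let $\omega$ be the column vector of
normalized Prym differentials, $\tau$ their period matrix, and $B$ the
normalized Prym bidifferential (it is constructed in Proposition \ref{prop:B}).
We define
\begin{equation}\label{eq:intro}
\etaP(x,y)\ =\ B(x,y)-\pi\,\omega(x)^\top(\operatorname{Im}\tau)^{-1}\omega(y).
\end{equation}
This is a global section of $K_S\otimes\alpha_S(2\Delta)$. It depends only on
$(C,\alpha)$, and it is the section introduced in another way by Biswas,
Colombo, Frediani and Ghigi in \cite{BCFG} (see Proposition \ref{prop:char} and
Remark \ref{rem:same}). The purpose of this paper is to give a simpler proof of
their main results \cite[Theorems 1.1--1.3]{BCFG}, which are the following
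three.

\begin{theorem}[{Theorem \ref{thm:sff}}]\label{thm:1}
Let $\cP$ be an immersion at $[(C,\alpha)]$; for instance, let $g\geq 7$ and
$[(C,\alpha)]\in\cR_g^0$. Then for every $Q\in I_2(K_C\otimes\alpha)\subset
H^0(S,K_S\otimes\alpha_S(-2\Delta))$,
\[
\rho_P(Q)\ =\ Q\cdot\etaP\qquad\text{in }H^0(S,K_S^{\otimes 2}).
\]
\end{theorem}

\begin{theorem}[{Theorem \ref{thm:proj}}]\label{thm:2}
The restriction $\etaP|_{3\Delta}$ defines a projective structure on $C$. As
$(C,\alpha)$ varies, these structures form a $\cC^\infty$ section $\beta_P$ of
the bundle of projective structures over $\cR_g$.
\end{theorem}

\begin{theorem}[{Theorem \ref{thm:debar}}]\label{thm:3}
On the whole of $\cR_g$ one has $\debar\beta_P=i\,\cP^*\omega_S$.
\end{theorem}

The constants in Theorems \ref{thm:1} and \ref{thm:3} depend on how Serre
duality and $\omega_S$ are scaled. The scales are left implicit in \cite{BCFG};
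here they are fixed in \eqref{eq:siegel} and \eqref{eq:serre}.

That the projective structure does depend on $\alpha$ is proved in
\cite[Section 7]{BCFG} by means of a result of Debarre on bielliptic curves. We
obtain a stronger statement from Riemann--Roch on a hyperelliptic curve.

\begin{theorem}[{Theorem \ref{thm:distinct}}]\label{thm:4}
For $[C]$ in a subset of $\cM_g$ that is open and dense in the classical
topology, the $2^{2g}-1$ choices of $\alpha$ give pairwise distinct projective
structures on $C$. In particular, $\beta_P$ does not descend to $\cM_g$.
\end{theorem}

In \cite{BCFG}, Theorem \ref{thm:1} rests on the description of $\rho_P$ as a
Hodge--Gaussian map \cite{CPT}, \cite{CF1}. The forms $\etaP(x,\cdot)$ are
produced one point $x$ at a time by harmonic theory. Their holomorphic
dependence on $x$ is then reduced to the case of Jacobians \cite{CFG},
\cite{BCFP} by a study of direct images from $\tC\times\tC$. Theorem
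\ref{thm:3} is derived from a comparison of extensions of Hodge bundles and a
further result of \cite{BCFP}. One can also approach Theorem \ref{thm:1} by
restricting the formula for the Torelli map \cite[Theorem 3.7]{CFG} as in
\cite{CF2}, but that formula is itself based on \cite{CPT}.

None of these results is used here. Instead, we perform Schiffer variations at
two points $x$ and $y$ at the same time, with parameters $s$ and $t$, and
compute
\[
\nabla_s\partial_t\tau\ =\ \partial_s\partial_t\tau+
\Gamma(\partial_s\tau,\partial_t\tau),
\]
where $\Gamma$ is the Christoffel symbol of the Siegel metric. The first summand
gives the first term of \eqref{eq:intro}, and the second summand gives the
second. This proves Theorem \ref{thm:1}. Since $B$ is holomorphic in moduli,
Theorem \ref{thm:3} follows by differentiating $(\operatorname{Im}\tau)^{-1}$.
The only tools are the bilinear relations, the K\"unneth formula, base change
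and the elements of the deformation theory of curves.

The ingredients have a long history. Formula \eqref{eq:intro} is the Prym
version of the classical expression for the Schiffer kernel \cite{SS},
\cite{Fay}, and the Prym bidifferential appears, for ramified covers, in
\cite{KZ}. Lemma \ref{lem:rauch} is the Prym version of the variational formulas
of Schiffer and Rauch \cite{SS}, \cite{Ra}; see also \cite{KZ} and
\cite[Section 3]{BGV2}. Higher derivatives of period matrices are computed in
\cite{Wo} and \cite{BK}. For Jacobians, the Hodge theoretic bidifferential is
compared with the normalized one in \cite{BGV1}, and the $\debar$--derivative of
its projective structure is computed explicitly in \cite[Section 4]{BV}; our
proof of Theorem \ref{thm:3} is of the same kind. Telling projective structures
apart by the degeneracy of $\debar\beta$ is an idea of \cite{BCFP}, where the
hyperelliptic locus is used, and it is applied to the covers of one curve in
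\cite{BCFG}. What we have not found in the literature is the derivation of the
second fundamental form from identity \eqref{eq:key} below, and the first
assertion of Theorem \ref{thm:4}.

The paper is arranged in five further sections. Section \ref{se:prelim} fixes
conventions and lists the classical facts that are needed. The bidifferential is
constructed in Section \ref{se:construction}, and its projective structure in
Section \ref{se:proj}. Theorem \ref{thm:1} is proved in Section \ref{se:sff},
and Theorems \ref{thm:3} and \ref{thm:4} in Section \ref{se:debar}.

\section{Preliminaries}\label{se:prelim}

Throughout, $n=g-1$, and $\cC\la T$ is the Kuranishi family of $C$ over a small
ball $T$. The cover $\tC\la C$ extends uniquely to this family, so $T$ is an
orbifold chart of $\cR_g$. Its cotangent space at $C$ is
$H^0(C,K_C^{\otimes 2})$.

\subsection{Projective structures}\label{ss:proj}

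If $\zeta=\phi(z)$ is a holomorphic change of coordinate, then
\begin{equation}\label{eq:schwarz}
\frac{\phi'(z)\phi'(w)}{(\phi(z)-\phi(w))^2}-\frac1{(z-w)^2}
\end{equation}
is holomorphic, and its value at $w=z$ is $\frac16\{\phi,z\}$, where
$\{\phi,z\}$ is the Schwarzian derivative. So the polar part $dz\,dw/(z-w)^2$
is independent of the coordinate; it is the canonical trivialization of
$K_S(2\Delta)|_{2\Delta}$.

Consider a section of $K_S(2\Delta)$ near $\Delta$ with this polar part. In a
coordinate $z$ it reads
\begin{equation}\label{eq:h}
\Big(\frac1{(z-w)^2}+h_z(z,w)\Big)\,dz\,dw
\end{equation}
with $h_z$ holomorphic, and its restriction to $3\Delta$ is the datum of the
functions $h_z(z,z)$. By \eqref{eq:schwarz},
$h_z(z,z)=\phi'(z)^2h_\zeta(\zeta,\zeta)+\frac16\{\phi,z\}$. Hence coordinates
with $h_\zeta(\zeta,\zeta)\equiv0$ are obtained by solving
$\{\phi,z\}=6h_z(z,z)$, and any two of them differ by a M\"obius
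transformation. They form the projective structure defined by \eqref{eq:h}.

This is the correspondence of \cite{BR}. It makes the projective structures into
a holomorphic affine bundle $\Vhat\la\cR_g$ modelled on the cotangent bundle:
the difference of two structures is the quadratic differential
$(h_z-h'_z)(z,z)\,dz^2$, and a local section is holomorphic if $h_z(z,z)$ is
holomorphic on $\cC$ for holomorphic fibre coordinates $z$. For a $\cC^\infty$
section $\beta$ of $\Vhat$, the $(1,1)$--form $\debar\beta$ is locally
$\debar(\beta-\beta_0)$, with $\beta_0$ any holomorphic local section.

\subsection{The Prym period matrix}\label{ss:periods}

Let $\sigma$ be the covering involution of $\tC$. A \emph{twisted form} is a
meromorphic section of $K_C\otimes\alpha$ or, equivalently, a meromorphic
$1$--form $\varphi$ on $\tC$ with $\sigma^*\varphi=-\varphi$. By a \emph{chart}
we mean a coordinate disc of $C$ together with one of the two sheets above it.
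A chart trivializes $K_C$ and $\alpha$. Expressions such as $\varphi(x)$ and
$B(x,y)$ denote coefficients with respect to charts chosen at $x$ and $y$.
Using the same sheet in both factors trivializes $\alpha_S$ near $\Delta$,
because a change of sheet changes the sign twice.

We recall the description of $\cP$ by periods \cite[Chapter IV]{Fay}. The group
$H_1(\tC,\mathbb Z)$ has a symplectic basis
\[
a_0,\ b_0,\qquad a_j,\ b_j,\qquad \sigma a_j,\ \sigma b_j\qquad(1\leq j\leq n)
\]
in which the classes $a_0$ and $b_0$ are $\sigma$--invariant. All periods of a
twisted form $\varphi$ without residues are therefore determined by the column
vectors $a(\varphi)=(\int_{a_j}\varphi)_{j=1}^n$ and
$b(\varphi)=(\int_{b_j}\varphi)_{j=1}^n$. There is a unique basis
$\omega=(\omega_1,\dots,\omega_n)^\top$ of $H^0(C,K_C\otimes\alpha)$ with
$\int_{a_k}\omega_j=\delta_{jk}$. In particular, a holomorphic twisted form with
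$a(\varphi)=0$ is zero. The matrix $\tau=(\int_{b_k}\omega_j)$ is symmetric, and
$Y:=\operatorname{Im}\tau$ is positive definite. Both $\omega$ and $\tau$ vary
holomorphically in holomorphic families, and the map $\tau:T\la\cH_n$ to the
Siegel space is a local lift of $\cP$.

Suppose that the twisted form $\varphi$ is holomorphic outside $x\in C$, with
principal part $c\,dz/z^2$ in a chart centered at $x$. Then
\begin{equation}\label{eq:recip}
a(\varphi)=0\quad\Longrightarrow\quad b(\varphi)=2\pi i\,c\,\omega(x).
\end{equation}
This is the reciprocity law for differentials of the first and second kind
\cite[Chapter 2, Section 2]{GH}, applied to $\omega_j$ and $\varphi$ on $\tC$.
Its period side is $2\int_{b_j}\varphi$. Its residue side is
$2\pi i\sum\Res(\varphi\int\omega_j)$, and the residue is $c\,\omega_j(x)$ at
each of the two points above $x$.

\subsection{The Siegel metric}

Tangent vectors to $\cH_n$ are symmetric matrices. The Siegel metric and its
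K\"ahler form are
\begin{equation}\label{eq:siegel}
H(V,W)=\tr(Y^{-1}VY^{-1}\overline W),\qquad
\omega_S=\frac i2\tr(Y^{-1}d\tau\wedge Y^{-1}d\overline\tau).
\end{equation}
From $Y=(\tau-\overline\tau)/(2i)$ we get
\begin{equation}\label{eq:dY}
\partial(Y^{-1})=\frac i2\,Y^{-1}d\tau\,Y^{-1},\qquad
\debar(Y^{-1})=-\frac i2\,Y^{-1}d\overline\tau\,Y^{-1}.
\end{equation}
For constant $U,V,W$ this gives $\partial_UH(V,W)=H(\Gamma(U,V),W)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(U,V)\ =\ \frac i2\,\big(UY^{-1}V+VY^{-1}U\big).
\end{equation}
So the Chern connection of the Siegel metric is
$\nabla_UV=\partial_UV+\Gamma(U,V)$.

\subsection{Schiffer variations}\label{ss:schiffer}

A tangent vector to $T$ at $C$ is the class of a Beltrami differential $\mu$. We
scale its Serre pairing with a quadratic differential $q$ as follows:
\begin{equation}\label{eq:serre}
\langle q,[\mu]\rangle\ =\ \frac1{\pi i}\int_Cq(z)\,\mu(z)\,dz\wedge d\overline z.
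\end{equation}

Take a chart $z$ centered at $x$ that contains the closed disc
$D=\{|z|\leq1\}$. By rescaling $z$, such a chart can be found in any
neighbourhood of $x$. For small $s\in\mathbb C$ the function
\begin{equation}\label{eq:glue}
\zeta\ =\ z-\frac{s}{2z}
\end{equation}
is injective near $\partial D$ and maps $\partial D$ onto an ellipse. Remove $D$
from $C$, and use \eqref{eq:glue} to glue in the region of the $\zeta$--plane
bounded by this ellipse. Doing the same on both sheets of $\tC$ gives a
holomorphic family of covers $\tC_s\la C_s$, with $C_0=C$, that is constant over
$C\setminus D$. This is the \emph{Schiffer family} at $x$ \cite{SS}, \cite{Ga}.
Let $\xi_x$ be its tangent vector at $s=0$.

The identity of $C\setminus D$ extends to a homeomorphism $C\la C_s$, given on
$D$ by $\zeta=z-s\overline z/2$. Its Beltrami coefficient is $-s/2$ on $D$ and
$0$ elsewhere. As $\int_Dq\,dz\wedge d\overline z=-2\pi i\,q(x)$ by the mean
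value property, we obtain
\begin{equation}\label{eq:eval}
\langle q,\xi_x\rangle\ =\ q(x)\qquad\text{for all }q\in H^0(C,K_C^{\otimes2}).
\end{equation}

\section{Construction of the bidifferential}\label{se:construction}

\begin{proposition}\label{prop:B}
There is a unique $B\in H^0(S,K_S\otimes\alpha_S(2\Delta))$ with polar part
$dz\,dw/(z-w)^2$ such that $a(B(x,\cdot))=0$ for every $x\in C$. It varies
holomorphically over $T$.
\end{proposition}

\begin{proof}
Let $F:\cC\times_T\cC\la T$ be the projection, $\Delta_T$ the relative diagonal,
and $\cL$ the relative version of $K_S\otimes\alpha_S$. Since $\alpha$ is
nontrivial of degree zero, $H^1(C,K_C\otimes\alpha)=0$. The K\"unneth formula
then gives $H^1(S,K_S\otimes\alpha_S)=0$. The same holds on every fibre of $F$,
so $R^1F_*\cL=0$ by Grauert's base change theorem. Consequently
\[
F_*\big(\cL(2\Delta_T)\big)\ \la\ F_*\big(\cL(2\Delta_T)/\cL\big)
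\]
is surjective. By \eqref{eq:schwarz}, the polar parts $dz\,dw/(z-w)^2$ form a
section of the sheaf on the right. After shrinking $T$, lift it to a section
$B'$ of $\cL(2\Delta_T)$.

The twisted form $B'(x,\cdot)$ has no residues. So
$\theta_j(x)=\int_{a_j}B'(x,\cdot)$ can be computed on any representative of
$a_j$ that avoids the poles, and it is therefore holomorphic at every
$x\in\cC$. Thus $\theta_j$ is a holomorphic family of holomorphic twisted forms,
and
\[
B(x,y)\ =\ B'(x,y)-\sum_{j=1}^n\theta_j(x)\,\omega_j(y)
\]
has the required properties. It is unique, because a holomorphic twisted form
$\varphi$ with $a(\varphi)=0$ is zero.
\end{proof}

\begin{definition}
The \emph{twisted bidifferential} of $(C,\alpha)$ is the section
\begin{equation}\label{eq:eta}
\etaP(x,y)\ =\ B(x,y)-\pi\,\omega(x)^\top Y^{-1}\omega(y)
\end{equation}
of $K_S\otimes\alpha_S(2\Delta)$.
\end{definition}

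\begin{proposition}\label{prop:char}
Fix a chart $z$ centered at $x$. Then $\etaP(x,\cdot)$ is the only twisted form
that is holomorphic outside $x$, has principal part $dz/z^2$ at $x$, and has the
periods of an antiholomorphic form on $\tC$. In particular, $\etaP$ does not
depend on the homology basis.
\end{proposition}

\begin{proof}
Put $c=Y^{-1}\omega(x)\in\mathbb C^n$. By \eqref{eq:eta} and \eqref{eq:recip},
\[
a(\etaP(x,\cdot))=-\pi c,\qquad
b(\etaP(x,\cdot))=2\pi i\,Yc-\pi\tau c=-\pi\overline\tau c.
\]
These are the periods of $-\pi\sum_jc_j\overline{\omega}_j$. Two forms with the
stated properties differ by a holomorphic form that is cohomologous to an
antiholomorphic one, so they are equal.
\end{proof}

The next two remarks relate \eqref{eq:eta} to \cite{BCFG}. No later proof
depends on them.

\begin{remark}\label{rem:same}
The section constructed in \cite[Sections 2 and 3]{BCFG} restricts on
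$\{x\}\times C$ to a section of $K_C\otimes\alpha(2x)$ whose cohomology class on
$C\setminus\{x\}$ comes from $H^{0,1}(C,\alpha)$. Such a form has no residue,
and its periods are those of an antiholomorphic form. With leading coefficient
$1$, as in \cite[Section 4]{BCFG}, it equals $\etaP(x,\cdot)$ by Proposition
\ref{prop:char}. So the two definitions agree.
\end{remark}

\begin{remark}
The bidifferentials $\eta$ of $C$ and $\widetilde\eta$ of $\tC$ considered in
\cite{CFG} are defined by the untwisted form of the conditions in Proposition
\ref{prop:char}. By uniqueness, $(1-\sigma^*)\widetilde\eta(x,\cdot)$ and
$(1+\sigma^*)\widetilde\eta(x,\cdot)$ are the pullbacks of $\etaP(x,\cdot)$ and
$\eta(x,\cdot)$. Hence $2\widetilde\eta=\eta+\etaP$ on $\tC\times\tC$. This is
the decomposition in \cite[Theorem 5.3]{BCFG}. The factor $2$ appears because we
compare forms by pullback and give all three the leading coefficient $1$.
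\end{remark}

\section{The projective structure of the bidifferential}\label{se:proj}

By Section \ref{ss:proj} and Proposition \ref{prop:B}, the restrictions
$B|_{3\Delta}$ form a holomorphic section $\beta_B$ of $\Vhat$ over $T$.

\begin{theorem}\label{thm:proj}
The restriction $\etaP|_{3\Delta}$ is a section of $K_S(2\Delta)|_{3\Delta}$
that defines a projective structure on $C$. These structures form a real
analytic section $\beta_P$ of $\Vhat\la\cR_g$, and over $T$,
\begin{equation}\label{eq:beta}
\beta_P\ =\ \beta_B-\pi\sum_{j,k}(Y^{-1})_{jk}\,\omega_j\omega_k .
\end{equation}
\end{theorem}

\begin{proof}
The bundle $\alpha_S$ is trivialized near $\Delta$, and $\etaP$ has the same
polar part as $B$. So $\etaP$ has the form \eqref{eq:h} and defines a projective
structure. By Proposition \ref{prop:char} this structure depends only on the
cover. Restricting \eqref{eq:eta} to $3\Delta$ gives \eqref{eq:beta}, whose
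right-hand side is real analytic on $T$.
\end{proof}

\section{The second fundamental form from the period matrix}\label{se:sff}

We start with the first derivatives. A dot denotes $\partial/\partial s$ at
$s=0$.

\begin{lemma}\label{lem:rauch}
In the Schiffer family at $x$,
\begin{equation}\label{eq:first}
\dot\omega(y)=\frac12\,B(x,y)\,\omega(x)\quad(y\in C\setminus D),\qquad\qquad
\dot\tau=\pi i\,\omega(x)\omega(x)^\top .
\end{equation}
Consequently, as $1$--forms on $T$,
\begin{equation}\label{eq:rauch}
d\tau_{jk}\ =\ \pi i\,\omega_j\omega_k .
\end{equation}
\end{lemma}

\begin{proof}
On a neighbourhood of the disc glued into $C_s$, write $\omega_j=dG(s,\zeta)$,
where $G$ is holomorphic in both variables and $d$ is taken along the curve.
Substitute \eqref{eq:glue} and differentiate in $s$. Just outside $D$ this gives
\[
\dot\omega_j\ =\ d\Big(\frac{\partial G}{\partial s}(0,z)
-\frac1{2z}\,\frac{\partial G}{\partial\zeta}(0,z)\Big).
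\]
The right-hand side is meromorphic on $D$, and
$\frac{\partial G}{\partial\zeta}(0,0)=\omega_j(x)$. So $\dot\omega_j$ extends
from $C\setminus D$ to a twisted form on $C$, holomorphic outside $x$, with
principal part $\frac12\omega_j(x)\,dz/z^2$.

Represent the homology basis by cycles lying over $C\setminus D$.
Differentiating the periods of $\omega_j$ gives $a(\dot\omega_j)=0$ and
$\int_{b_k}\dot\omega_j=\dot\tau_{jk}$. Hence
$\dot\omega_j-\frac12\omega_j(x)B(x,\cdot)$ is holomorphic with zero
$a$--periods, so it vanishes. Moreover $\dot\tau_{jk}=\pi i\,\omega_j(x)\omega_k(x)$
by \eqref{eq:recip}. In view of \eqref{eq:eval}, the last equality says that the
quadratic differentials $d\tau_{jk}$ and $\pi i\,\omega_j\omega_k$ have the same
value at every $x$.
\end{proof}

Write an element of $\Sym^2H^0(C,K_C\otimes\alpha)$ as
$Q=\sum A_{jk}\,\omega_j\otimes\omega_k$ with $A$ symmetric. It is a section of
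$K_S\otimes\alpha_S$ and also a cotangent vector to $\cH_n$:
\begin{equation}\label{eq:Q}
Q(x,y)=\omega(x)^\top A\,\omega(y),\qquad
\langle Q,V\rangle=\frac1{\pi i}\tr(AV).
\end{equation}
The second formula is the usual identification. By \eqref{eq:rauch}, its scale
is the one for which the codifferential of $\cP$ is exactly $m$. Where $\cP$ is
an immersion, its conormal space is thus $I_2(K_C\otimes\alpha)$.

Now take distinct points $x,y\in C$, with disjoint charts centered at them as in
Section \ref{ss:schiffer}. Perform the Schiffer construction at $x$ with
parameter $s$ and at $y$ with parameter $t$. The result is a holomorphic family
$C_{s,t}$, with Prym period matrix $\tau(s,t)$.

\begin{proposition}\label{prop:key}
Put $u=\omega(x)$ and $v=\omega(y)$. At $s=t=0$,
\begin{equation}\label{eq:key}
\nabla_s\partial_t\tau\ =\ \frac{\pi i}2\;\etaP(x,y)\,\big(uv^\top+vu^\top\big).
\end{equation}
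\end{proposition}

\begin{proof}
The chart at $y$ is a chart of each curve $C_{s,0}$, and $t\longmapsto C_{s,t}$
is the Schiffer family of that curve at $y$. Let $v(s)$ be the vector
$\omega(y)$ for $C_{s,0}$. Lemma \ref{lem:rauch}, applied to $C_{s,0}$ at $y$
and to $C$ at $x$, gives
\[
\partial_t\tau(s,0)=\pi i\,v(s)v(s)^\top,\qquad
\dot v=\frac12B(x,y)\,u,\qquad
\partial_s\tau(0,0)=\pi i\,uu^\top .
\]
Using \eqref{eq:Gamma}, we find at the origin
\begin{align*}
\partial_s\partial_t\tau\ &=\ \frac{\pi i}2\,B(x,y)\,\big(uv^\top+vu^\top\big),\\
\Gamma(\partial_s\tau,\partial_t\tau)\ &=\
\frac{\pi i}2\,\big(-\pi\,u^\top Y^{-1}v\big)\,\big(uv^\top+vu^\top\big).
\end{align*}
By \eqref{eq:eta}, the sum of these two lines is \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:sff}
If $\cP$ is an immersion at $[(C,\alpha)]$, then $\rho_P(Q)=Q\cdot\etaP$ for all
$Q\in I_2(K_C\otimes\alpha)$. In particular, $\rho_P$ is injective.
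\end{theorem}

\begin{proof}
The section $Q$ is symmetric and vanishes on $\Delta$, so it vanishes there to
second order. Hence $Q\cdot\etaP$ is a holomorphic section of $K_S^{\otimes2}$.
So is $\rho_P(Q)\in\Sym^2H^0(C,K_C^{\otimes2})$, and by \eqref{eq:eval} its value
at $(x,y)$ is its value on the pair of tangent vectors $(\xi_x,\xi_y)$.

Let $x\neq y$. By definition, the second fundamental form sends $(\xi_x,\xi_y)$
to the normal component of $\nabla_s\partial_t\tau$. Since $Q$ is conormal,
\eqref{eq:key} and \eqref{eq:Q} give
\[
\rho_P(Q)(x,y)\ =\ \langle Q,\nabla_s\partial_t\tau\rangle
\ =\ \etaP(x,y)\,u^\top Av\ =\ \etaP(x,y)\,Q(x,y).
\]
The two sections agree off $\Delta$, hence on $S$. Injectivity follows because
$\etaP\neq0$ and $S$ is connected.
\end{proof}

\section{The derivative of the section of projective structures}\label{se:debar}

\begin{theorem}\label{thm:debar}
The equality $\debar\beta_P=i\,\cP^*\omega_S$ holds on $\cR_g$.
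\end{theorem}

\begin{proof}
By \eqref{eq:beta} and \eqref{eq:rauch}, we have
$\beta_P-\beta_B=i\tr(Y^{-1}d\tau)$ on $T$. The section $\beta_B$ is
holomorphic, so \eqref{eq:dY} and \eqref{eq:siegel} give
\[
\debar\beta_P\ =\ \frac12\tr(Y^{-1}d\overline\tau\wedge Y^{-1}d\tau)
\ =\ -\frac12\tr(Y^{-1}d\tau\wedge Y^{-1}d\overline\tau)
\ =\ i\,\cP^*\omega_S.\qedhere
\]
\end{proof}

It remains to examine the dependence of the projective structure on $\alpha$.

\begin{theorem}\label{thm:distinct}
The curves $C$ for which the $2^{2g}-1$ projective structures
$\beta_P(C,\alpha)$ are pairwise distinct form an open dense subset of $\cM_g$
in the classical topology. In particular, $\beta_P$ does not descend to $\cM_g$.
\end{theorem}

\begin{proof}
Let $\cT_g$ be the Teichm\"uller space of a surface $\Sigma$ of genus $g$. Each
nonzero class $\gamma\in H^1(\Sigma,\mathbb Z/2)$ determines a line bundle of
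order two on every marked curve. Hence it determines a real analytic family
$\beta_\gamma=\beta_P(\,\cdot\,,\gamma)$ of projective structures over $\cT_g$.
As $\cT_g$ is connected, two such families are either identical or agree only on
a closed nowhere dense set. So it is enough to prove that
$\debar\beta_\alpha\neq\debar\beta_\gamma$ whenever $\gamma\neq\alpha$.

Take a hyperelliptic curve $C$ and two of its Weierstrass points $p\neq q$. The
mapping class group is transitive on the nonzero classes of
$H^1(\Sigma,\mathbb Z/2)$, so $C$ can be marked in such a way that
$\alpha=\cO_C(q-p)$. By Theorem \ref{thm:debar} and \eqref{eq:first}, the number
$\debar\beta_\gamma(\xi_x,\overline{\xi_x})$ is zero exactly when $x$ is a base
point of $K_C\otimes\gamma$. Thus it is zero for both $x=p$ and $x=q$ exactly
when $h^0(K_C\otimes\gamma(-p-q))=g-1$. By Riemann--Roch this means that
$h^0(\gamma(p+q))=2$. The $g^1_2$ of $C$ is unique, so the last condition holds
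if and only if $\gamma(p+q)\cong\cO_C(2q)$, that is, if and only if
$\gamma=\alpha$.
\end{proof}

\end{document}
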